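\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Amin}{\mathcal{A}_{\min}}

\title[Sharp squeezing of complements of skeleta]{Sharp squeezing of complements of Lagrangian skeleta in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

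\begin{document}

\begin{abstract}
Opshtein and Schlenk proved that the complement in a bidisc of a product of two regular grids, with cells of area at most $a$ and $b$, embeds into the cylinder of capacity $a+b$. We extend this theorem to products of any number of arbitrary grids, with the optimal constant, and show that on compact sets the squeezing can be done by Hamiltonian diffeomorphisms of $\C^n$. This determines all normalised capacities and the displacement energy of these complements.

We also find the thinnest cylinder for the complement of the Fermat skeleton of degree $k\geq 3$ in the unit ball of any dimension $2n\geq4$. Its capacity is $2/k$, twice the Gromov width. Applications are Lagrangian intersection results and Legendrian barriers.
\end{abstract}

\maketitle

\section{Introduction and main results}

Removing a Lagrangian skeleton from a symplectic manifold can leave room for small balls only, as Biran discovered in \cite{Bi01}. Opshtein and Schlenk \cite{OS} found that in dimension four much more is true: the complement of a product of two fine grids fits into a thin cylinder. In this paper we solve the resulting embedding problem in every dimension. The general statement is Theorem~\ref{t:main}. We begin with the basic examples.

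\subsection{Symplectic embeddings}
Throughout, $n\geq2$, and $\C^n$ carries the form $\omega=d\alpha$, where $\alpha=\frac12\sum (x_jdy_j-y_jdx_j)$. We write $D(a)$ for the open disc of area $a$, with $D(\infty)=\C$, and
\[
B^{2n}(a)=\{\pi|z|^2<a\},\quad C^{2n}(a)=D(a)^n,\quad Z^{2n}(a)=D(a)\times\C^{n-1}.
\]
A symplectic embedding $\varphi$ is \textbf{exact} if $\varphi^*\alpha-\alpha$ is exact. For $k\geq2$ consider the union of $k^n$ Lagrangian orthants
\[
\Delta_k=\{z\in\C^n\mid z_j^k\in[0,\infty)\text{ for all }j\}.
\]
For $n=2$, the set $C^4(1)\setminus\Delta_k$ embeds into $Z^4(\frac2k)$ by \cite[Theorem~1]{OS}. The lower bound given there is $\frac1k$, and the following problem is left open, already for $n=2$, in \cite[Remarks~1.2]{OS}.

\begin{question}
For which $A$ do $C^{2n}(1)\setminus\Delta_k$ and $B^{2n}(1)\setminus\Delta_k$ symplectically embed into $Z^{2n}(A)$?
\end{question}

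\begin{thm}\label{t:cube}
$C^{2n}(1)\setminus\Delta_k$ symplectically embeds into $Z^{2n}(A)$ if and only if $A\geq\min\{1,\frac nk\}$.
\end{thm}

For the ball the answer does not grow with the dimension.

\begin{thm}\label{t:ball}
Assume that $k\geq3$, or that $k=2$ and $n$ is odd. Then $B^{2n}(1)\setminus\Delta_k$ symplectically embeds into $Z^{2n}(A)$ if and only if $A\geq\frac2k$.
\end{thm}

Next let $\Gamma=(\Z\times\R)\cup(\R\times\Z)\subset\C$ be the square grid.

\begin{thm}\label{t:lattice}
$\C^n\setminus\Gamma^n$ symplectically embeds into $Z^{2n}(A)$ if and only if $A\geq n$.
\end{thm}

In all three theorems the embedding can be taken exact.

\begin{remarks}
(i) The Gromov width and the displacement energy of $B^{2n}(1)\setminus\Delta_k$ are both $\frac1k$, see Proposition~\ref{p:energy}. So neither of them detects the obstruction in Theorem~\ref{t:ball}.

(ii) The hypothesis in Theorem~\ref{t:ball} cannot be dropped, since $B^4(1)\setminus\R^2$ embeds into $Z^4(\frac12)$ by \cite{SSVZ}. For odd $n$, in contrast, $B^{2n}(1)\setminus\R^n$ needs as wide a cylinder as the full ball. We do not settle the case where $k=2$ and $n\geq4$ is even.

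(iii) Theorem~2 of \cite{OS} is stated with target $Z^4(1)$, but its proof produces an embedding into $Z^4(2)$. By Theorem~\ref{t:lattice}, the correct value is $2$.
\end{remarks}

\subsection{Lagrangian rigidity}
Our grids need no regularity, and need not be graphs.

\begin{definition}
Let $A\in(0,\infty]$. A \textbf{grid} in $D(A)$ is a relatively closed subset $\Gamma$ such that the components of $D(A)\setminus\Gamma$, called cells, are simply connected. Its \textbf{mesh} is the supremum of the areas of the cells. We assume it to be positive and finite.
\end{definition}

For a closed Lagrangian submanifold $L\subset\C^n$, let $\Amin(L)$ be the infimum of the positive symplectic areas of discs with boundary on $L$.

\begin{thm}\label{t:lag}
Let $\Gamma_j\subset D(A_j)$ be grids of mesh $a_j$, for $j=1,\dots,n$. Every closed Lagrangian submanifold $L\subset\prod D(A_j)$ with $\Amin(L)\geq a_1+\dots+a_n$ intersects $\prod\Gamma_j$.
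\end{thm}

\subsection{Legendrian barriers}
As in \cite{OS}, this has a consequence for Reeb flows.

\begin{thm}\label{t:leg}
Let $\Gamma_j\subset\C$ be finite unions of rays from the origin that cut $D(A_j)$ into sectors of area $\leq a_j$. Let $S$ be the smooth boundary of a bounded starshaped domain in $\prod D(A_j)$, with contact form $\alpha|_S$. Then for every closed Legendrian submanifold $\Lambda\subset S$ there is a Reeb chord of length $\leq a_1+\dots+a_n$ from $\Lambda$ to $\Lambda\cup(S\cap\prod\Gamma_j)$.
\end{thm}

\subsection{The general embedding result}
The displacement energy $e(X)$ of an open set $X\subset\C^n$ is the supremum of the displacement energies in $\C^n$ of its compact subsets.

\begin{thm}\label{t:main}
Let $\Gamma_j\subset D(A_j)$ be grids of mesh $a_j$, and set
\[
X=\prod_{j=1}^nD(A_j)\setminus\prod_{j=1}^n\Gamma_j,\qquad c=\min\{a_1+\dots+a_n,\;A_1,\dots,A_n\}.
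\]
\begin{itemize}
\item[(i)] There is an exact symplectic embedding $X\to Z^{2n}(c)$.
\item[(ii)] Every compact subset of $X$ is mapped into $Z^{2n}(c)$ by a compactly supported Hamiltonian diffeomorphism of $\C^n$.
\item[(iii)] $B^{2n}(c')$ symplectically embeds into $X$ for every $c'<c$.
\end{itemize}
In particular, $e(X)$ and all normalised capacities of $X$ are equal to $c$.
\end{thm}

The last assertion uses $e(Z^{2n}(c))=c$ and Hofer's energy--capacity inequality, by which $e$ is at least the Gromov width \cite{HZ}. Theorems~\ref{t:cube} and~\ref{t:lattice} are special cases of Theorem~\ref{t:main}.

\subsection{Related results and references}\

\smallskip\noindent\textbf{The theorem of Opshtein and Schlenk.}
The exact embedding into $Z^4(a_1+a_2)$ for two regular grids in bounded discs is \cite[Theorem~6]{OS}, and Theorems~\ref{t:lag} and~\ref{t:leg} extend Theorems~4 and~5 there. That embedding comes from an embedding of polarising curves, and so relies on the flexibility of surfaces. We use three explicit symplectomorphisms of $\C^2$ instead. Because they are defined everywhere, they can be applied in the presence of further factors, and an induction on $n$ becomes possible. They are variants of the lifting map of symplectic folding \cite{LM,Sch}. We do not address the volume filling result \cite[Theorem~3]{OS}.

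\smallskip\noindent\textbf{Barriers in higher dimensions.}
The bound $\frac1k$ for the Gromov width of the complement of a skeleton of degree $k$ goes back to Biran \cite{Bi01}, who also studied the Fermat skeleta. The same bound for Lagrangian submanifolds and for Reeb chords is due to Opshtein \cite{Op25}. For singular divisors, Gathercole \cite{Ga} bounds the Gromov width of the complement of the skeleton. For $\ell\geq n+1$ generic hyperplanes in $\C P^n$ he obtains $n/\ell$, with equality if $n=2$. These results do not give embeddings into cylinders. Haim-Kislev, Hind and Ostrover \cite{HHO1,HHO2} construct such embeddings in all dimensions after removing sets of codimension two, whereas $\Delta_k$ has codimension $n$.

\smallskip\noindent\textbf{Around Theorem~\ref{t:ball}.}
Separating two sheets of an immersion in an additional disc factor is an idea of Guth \cite{Gu}, see also \cite{HK}. Pushing along the characteristics of a hypersurface is used in \cite[\S2]{HHO2}. Our obstruction combines Gromov's holomorphic spheres \cite{Gr} with the intersection form of the Fermat hypersurface. An earlier example separating the cylindrical capacity from a version of the displacement energy is given in \cite{Ha}.

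\medskip\noindent\textbf{Organisation of the paper.}
Section~\ref{s:squeeze} sets up a squeezing relation between open sets, which we use in Section~\ref{s:grids} to prove Theorem~\ref{t:main}. The two halves of Theorem~\ref{t:ball} are proved in Sections~\ref{s:emb} and~\ref{s:obs}, and Theorems~\ref{t:lag} and~\ref{t:leg} in Section~\ref{s:appl}.

\medskip\noindent\textbf{Conventions.}
The Hamiltonian vector field of $H$ is defined by $\iota_{X_H}\omega=-dH$, so that $\dot x=-\partial_yH$ and $\dot y=\partial_xH$. We normalise $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c\log|\zeta|^2$ is the unit mass at $0\in\C$.

\section{Squeezing open sets}\label{s:squeeze}

\begin{definition}
For open sets $X,Y\subset\C^m$ we write $X\preceq Y$ if there is a smooth family $(\phi_t)_{t\geq0}$ of symplectomorphisms of $\C^m$ such that every compact $K\subset X$ satisfies $\phi_t(K)\subset Y$ for all large $t$. For open sets $X\subset\C^m$ and $X'\subset\C^{m'}$ we put
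\[
X*X'=(X\times\C^{m'})\cup(\C^m\times X').
\]
\end{definition}

Thus $X*X'$ is the complement of the product of the complements, and $*$ is associative.

\begin{lemma}\label{l:formal}
{\rm(i)} The relation $\preceq$ is transitive.

{\rm(ii)} If $X\preceq Y$ and $X'\preceq Y'$, then $X*X'\preceq Y*Y'$ and $X\times\C\preceq Y\times\C$.

{\rm(iii)} For every symplectic embedding $\varphi\colon\C^m\to\C^m$ there is a smooth family of compactly supported Hamiltonian diffeomorphisms $\phi_t$ with $\phi_t=\varphi$ on $\{|z|\leq t\}$. In particular, $X\preceq\varphi(X)$ for every open set $X$.
\end{lemma}

\begin{proof}
(i) Let $\phi_t$ and $\psi_t$ realise $X\preceq Y$ and $Y\preceq Y'$. Exhaust $X$ by compact sets $K_l\subset\Int K_{l+1}$, and choose $t_l\nearrow\infty$ with $\phi_t(K_l)\subset Y$ for $t\geq t_l$. The union $L_l$ of the $\phi_t(K_l)$, $t\in[t_l,t_{l+1}]$, is a compact subset of $Y$. If the smooth function $\sigma$ grows fast enough, then $\psi_{\sigma(t)}(L_l)\subset Y'$ for all $l$ and $t\in[t_l,t_{l+1}]$. Hence $\psi_{\sigma(t)}\circ\phi_t$ realises $X\preceq Y'$.

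(ii) Take product maps, and note that a compact subset of $X*X'$ is the union of a compact subset of $X\times\C^{m'}$ and one of $\C^m\times X'$.

(iii) This is the extension after restriction principle. Translations, the rescalings $\varphi(sz)/s$ and a path of linear maps give a smooth path of symplectic embeddings $\varphi_s$ from $\id$ to $\varphi$. It is generated by functions $H_s\circ\varphi_s^{-1}$ on $\varphi_s(\C^m)$. Let $\beta_t$ be a smooth family of compactly supported functions equal to $1$ near $\{|z|\leq t\}$, and let $\phi_t$ be the time-one map of $(\beta_tH_s)\circ\varphi_s^{-1}$, extended by zero.
\end{proof}

To pass from compact subsets to the whole open set we use an argument of the type found in Pelayo--V\~u Ng\d{o}c \cite{PV}.

\begin{lemma}\label{l:limit}
Let $X,Y\subset\C^m$ be open, and let $\psi_t\colon X\to\C^m$, $t\geq0$, be a smooth family of exact symplectic embeddings such that every compact $K\subset X$ satisfies $\psi_t(K)\subset Y$ for all large $t$. Then there is an exact symplectic embedding $X\to Y$. In particular, this holds if $X\preceq Y$.
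\end{lemma}

\begin{proof}
Exhaust $X$ by compact sets $K_l\subset\Int K_{l+1}$, and choose $t_l\nearrow\infty$ with $\psi_t(K_{l+1})\subset Y$ for $t\geq t_l$. By exactness, the isotopy $\psi_t$ is generated by functions $H_t\circ\psi_t^{-1}$. Multiply $H_t$ by a function that is supported in $K_{l+1}$ and equals $1$ near $K_l$. Integrating over $[t_l,t_{l+1}]$, we get a compactly supported Hamiltonian diffeomorphism $h_l$ of $Y$ with $h_l\circ\psi_{t_l}=\psi_{t_{l+1}}$ on $K_l$. Each of the exact embeddings
\[
h_1^{-1}\circ\dots\circ h_{l-1}^{-1}\circ\psi_{t_l}\colon\Int K_l\to Y
\]
extends the previous one, so together they define the required embedding.
\end{proof}

\begin{lemma}\label{l:plane}
Let $U,V\subset\C$ be open sets with simply connected components of finite area. Assume that to the components $U^1,U^2,\dots$ of $U$ one can assign distinct components $V^1,V^2,\dots$ of $V$ with $\area U^i\leq\area V^i$. Then $U\preceq V$.
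\end{lemma}

\begin{proof}
Exhaust $U^i$ by smooth closed discs $C^i_l\subset\Int C^i_{l+1}$, $l\geq i$. Put $C^i_l=\emptyset$ for $l<i$ and $K_l=\bigcup_iC^i_l$. Starting from $\phi_0=\id$, we construct $\phi_t$ for $t\in[l,l+1]$, constant in $t$ near the endpoints, such that $\phi_t=\phi_l$ on $K_l$ and $\phi_{l+1}(C^i_{l+1})\subset V^i$ for all $i$. This will prove the lemma.

Replace all discs by their images under $\phi_l$, so that $C^i_l\subset V^i$. The surface $\Omega=\C\setminus K_l$ is connected, and all isotopies below have compact support in $\Omega$. By a smooth isotopy, shrink each $C^i_{l+1}$ with $i\leq l$ to a neighbourhood of $C^i_l$ in $V^i$. Then shrink the new disc $C^{l+1}_{l+1}$, if there is one, and move it into $V^{l+1}$. Finally expand each disc inside its $V^i$ until it has its original area. Let $h$ be the resulting diffeomorphism.

The form $h^*\omega-\omega$ has a primitive with compact support in $\Omega$. Its periods on the circles $\partial C^i_{l+1}$ vanish, so we can arrange that it pulls back to zero on them. Moser's vector field is then tangent to these circles. Hence we can make $h$ area preserving without changing the sets $h(C^i_{l+1})$. Moser's argument with a parameter now deforms the isotopy from $\id$ to $h$, with fixed ends, to an area preserving one.
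\end{proof}

\section{Products of grids}\label{s:grids}

\subsection{An explicit map in dimension four}
Consider the strip $S_a=\R\times(0,a)\subset\C$ and its subset $V_a=(\R\setminus\Z)\times(0,a)$, a row of cells of area $a$.

\begin{proposition}\label{p:model}
$(V_a\times S_b)\cup(S_a\times V_b)\;\preceq\;\bigl((0,a+b)\times(0,1)\bigr)\times\C$.
\end{proposition}

\begin{proof}
For small $\eps>0$ choose smooth functions $g,\beta\colon\R\to\R$, depending smoothly on $\eps$, as follows. The function $g$ is a smoothed integer part:
\[
g'\geq0,\qquad g(x+1)=g(x)+1,\qquad g=0\ \text{ on }[\eps,1-\eps].
\]
The function $\beta$ has compact support in $(0,a)$ and equals $1$ on $[\eps,a-\eps]$. We define three symplectomorphisms of $\C^2$, in coordinates $(x_1,y_1,x_2,y_2)$.

Let $F_1$ be the time-one map of the Hamiltonian $b\,g(x_1)\beta(y_1)g(x_2)$. The flow is complete, since it preserves $x_2$, and for fixed $x_2$ the vector field grows at most linearly. Let $F_2$ be the time-one map of $b\,g(x_1)(x_2-g(x_2))$. It fixes $x_1$ and $x_2$ and acts by
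\[
y_1\mapsto y_1+b\,g'(x_1)\bigl(x_2-g(x_2)\bigr),\qquad y_2\mapsto y_2+b\,g(x_1)\bigl(1-g'(x_2)\bigr).
\]
Finally set $w(x)=ax+b\,g(x)$ and $m(y)=a\,g(y/b)+y-b$, and let
\[
F_3=\bigl(u,\;v,\;x_2-m'(y_2)\,v,\;y_2\bigr),\quad\text{where } u=w(x_1)-m(y_2),\ \ v=\frac{y_1}{w'(x_1)}.
\]
This is a diffeomorphism because $w'\geq a$. It is symplectic because $du\wedge dv=dx_1\wedge dy_1-m'(y_2)\,dy_2\wedge dv$.

Let $K$ be a compact subset of $(V_a\times S_b)\cup(S_a\times V_b)$. We show that $F_3F_2F_1$ maps $K$ into the target for all small $\eps$. Letting $\eps\to0$ as $t\to\infty$ then proves the proposition.

Choose $\delta>0$ with $y_2/b\in[\delta,1-\delta]$ on $K$, and put $I=\Z+(\eps,1-\eps)$. On $I$ we have $g'=0$ and $0<x-g(x)<1$. For small $\eps$, the set $K$ lies in the union of
\begin{align*}
K'&=\{x_1\in I,\ \eps<y_1<a-\eps,\ y_2/b\in[\delta,1-\delta]\},\\
K''&=\{x_2\in I,\ 0<y_1<a,\ y_2/b\in[\delta,1-\delta]\}.
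\end{align*}

\smallskip\noindent\textbf{Step 1: $F_2F_1$ maps $K'\cup K''$ into}
\[
Y=\bigl\{0<y_1<w'(x_1),\ \ y_2/b-g(x_1)\in[\delta,1-\delta]\bigr\}.
\]
On $K'$ the function $g(x_1)\beta(y_1)=g(x_1)$ is locally constant. So $F_1$ only adds $b\,g(x_1)g'(x_2)$ to $y_2$, and $F_2F_1$ only adds $b\,g(x_1)$ to $y_2$. Hence $F_2F_1(K')\subset Y$.

On $K''$ we have $g'(x_2)=0$, so $F_1$ fixes $z_2$. It moves $z_1$ within $S_a$, and therefore preserves $K''$. On $K''$ the map $F_2$ adds $b\,g(x_1)$ to $y_2$ and a number in $[0,b\,g'(x_1)]$ to $y_1$. Hence $F_2F_1(K'')\subset Y$.

\smallskip\noindent\textbf{Step 2: $F_3$ maps $Y$ into the target.}
On $Y$ we have $0<v<1$. Write $y_2/b=g(x_1)+\eta$ with $\eta\in[\delta,1-\delta]$. Then
\[
u=a\,\xi+b\,(1-\eta),\qquad\text{where }\ \xi=x_1-g\bigl(g(x_1)+\eta\bigr).
\]
Assume that $\eps<\delta$ and $a\eps<b\delta$. We claim that $\xi\in[-\eps,1+\eps]$. Since $\xi$ is $1$-periodic in $x_1$, there are two cases. If $x_1\in[\eps,1-\eps]$, then $\xi=x_1$. If $|x_1|\leq\eps$, then $g(x_1)\in[-1,0]$, so $g(x_1)+\eta$ lies in $[-1+\eps,1-\eps]$, where $g$ takes values in $[-1,0]$. The claim follows, and we conclude that
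\[
0<b\delta-a\eps\leq u\leq a+b-(b\delta-a\eps)<a+b.\qedhere
\]
\end{proof}

\subsection{Induction on the dimension}

\begin{proposition}\label{p:ind}
Let $U_1,\dots,U_n\subset\C$ be open sets such that the components of $U_j$ are simply connected and have area $\leq a_j$. Then
\[
U_1*\dots*U_n\preceq Z^{2n}(a_1+\dots+a_n).
\]
\end{proposition}

\begin{proof}
Let $n=2$. For $j=1,2$ take a symplectomorphism $\varphi_j\colon\C\to S_{a_j}$, for instance $(x,y)\mapsto(x/h'(y),h(y))$ with a diffeomorphism $h\colon\R\to(0,a_j)$. By Lemma~\ref{l:plane} we have $U_j\preceq\varphi_j^{-1}(V_{a_j})$. Lemma~\ref{l:formal} then gives
\[
U_1*U_2\;\preceq\;\varphi_1^{-1}(V_{a_1})*\varphi_2^{-1}(V_{a_2})\;\preceq\;(V_{a_1}\times S_{a_2})\cup(S_{a_1}\times V_{a_2}).
\]
Proposition~\ref{p:model}, and Lemma~\ref{l:plane} applied to the rectangle, now yield $U_1*U_2\preceq D(a_1+a_2)\times\C$.

For $n\geq3$ it follows from Lemma~\ref{l:formal}\,(ii) that
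\[
U_1*\dots*U_n\;\preceq\;\bigl(D(a_1+a_2)\times\C\bigr)*U_3*\dots*U_n .
\]
Up to a permutation of the complex coordinates, the set on the right is $\bigl(D(a_1+a_2)*U_3*\dots*U_n\bigr)\times\C$. We conclude by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
If $c=A_j$ for some $j$, a permutation of the coordinates shows that $X\preceq Z^{2n}(c)$. Otherwise this follows from Proposition~\ref{p:ind}, since $X\subset U_1*\dots*U_n$ for $U_j=D(A_j)\setminus\Gamma_j$. Assertion (i) now follows from Lemma~\ref{l:limit}, and (ii) from Lemma~\ref{l:formal}\,(iii).

For (iii) choose $0<a_j'<a_j$ with $\sum a_j'\geq c'$. Some cell of $\Gamma_j$ contains a smooth closed disc of area $a_j'$, so there is an area preserving diffeomorphism $h_j$ of $D(A_j)$ that maps $D(a_j')$ into this cell. The ball $B^{2n}(c')$ lies in $\prod D(A_j)$, and each of its points has $z_j\in D(a_j')$ for at least one $j$. Hence $h_1\times\dots\times h_n$ maps it into $X$. \qed

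\section{The ball: construction of the embedding}\label{s:emb}

In this section and the next we write
\[
B=B^{2n}(1),\qquad X=B\setminus\Delta_k,\qquad s=\pi|z|^2,\qquad f=z_1^k+\dots+z_n^k.
\]
We first move $X$ off a whole hypersurface. What remains is a part of the product of a Milnor fibre of $f$ with a rectangle of area $\frac1k$. We then immerse the relevant part of the Milnor fibre into $\C^{n-1}$ with at most two sheets.

\subsection{Cutting along a hypersurface}
The Hamiltonian vector field $Y$ of $\frac1k\im f$ is given by $\dot z_j=-\bar z_j^{\,k-1}$. Along its trajectories,
\begin{equation}\label{e:Y}
\tfrac d{dt}\,z_j^k=-k|z_j|^{2k-2},\qquad\tfrac d{dt}\,|z|^2=-2\re f .
\end{equation}
In particular, $\im z_j^k$ is constant and $\re z_j^k$ does not increase. Put
\[
\widehat W=\{z\in\C^n\mid f(z)\notin[0,\infty)\},\qquad W=\widehat W\cap B .
\]

\begin{lemma}\label{l:cut}
The Hamiltonian flow of $H=\frac1k(1-s)\im f$ preserves $B$ and maps every compact subset of $X$ into $W$ for all large times. Hence $X$ symplectically embeds into $W$.
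\end{lemma}

\begin{proof}
The field $X_H$ is tangent to $\partial B$. In $B$ it preserves the set $\{\im f=0\}=\{H=0\}$, on which it equals $(1-s)Y$. By \eqref{e:Y}, the open set $W$ is therefore forward invariant. It remains to see that every $z\in X$ enters $W$.

Otherwise $f\geq0$ along the forward trajectory of $z$. Then $|z|$ does not increase, so the trajectory stays in a compact subset of $B$. Since $\re f$ strictly decreases away from the origin, the trajectory converges to $0$. By \eqref{e:Y}, each $z_j^k$ is then real and nonnegative, that is, $z\in\Delta_k$. This is a contradiction. The last assertion follows from Lemma~\ref{l:limit}.
\end{proof}

On $\widehat W$ let $\vartheta=\frac1{2\pi k}\arg f\in(0,\frac1k)$ and $V=-X_\vartheta$. The flow of $X_s$ is the Hopf flow $z\mapsto e^{2\pi it}z$. Therefore
\begin{equation}\label{e:conj}
d\vartheta(X_s)=ds(V)=1,\qquad ds(X_s)=d\vartheta(V)=0,
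\end{equation}
and $V$ commutes with $X_s$. On $\{f<0\}=\{\vartheta=\frac1{2k}\}$ the field $V$ is a positive multiple of $Y$. There $f$ decreases and $s$ grows linearly along the trajectories of $V$, so they exist for all positive times. By Hopf symmetry the same holds on all of $\widehat W$.

The hypersurface $P=\{s=1,\ f<0\}$ of $\partial B$ is transverse to the Hopf flow, and hence symplectic. It contains the compact set
\[
\Lambda=\{z\in\partial B\mid z_j^k\in(-\infty,0]\text{ for all }j\}.
\]
For $R\geq1$ define $p_R\colon W\to P$ as follows. Apply the Hopf flow to $z$ for time $\frac1{2k}-\vartheta(z)$, follow $V$ until $s=R$, and divide by $\sqrt R$.

\begin{lemma}\label{l:split}
The map
\[
E_R=(p_R,s,\vartheta)\colon W\to\bigl(P\times(0,1)\times(0,\tfrac1k),\ R\,\omega|_P+ds\wedge d\vartheta\bigr)
\]
is a symplectic embedding. Every neighbourhood of $\Lambda$ in $P$ contains $p_R(W)$ for large $R$.
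\end{lemma}

\begin{proof}
One recovers $z$ from $E_R(z)$ by reversing the two flows, so $E_R$ is injective. By \eqref{e:conj}, the closed form $\omega-ds\wedge d\vartheta$ on $\widehat W$ has $V$ and $X_s$ in its kernel. On $W$ it is thus the pull-back of its restriction to $\sqrt R\,P$, that is, it equals $R\,p_R^*\omega$.

Let $p\in p_R(W)$. Since $B$ lies in $\{|z|<1\}$, it follows from \eqref{e:Y} that $|\im p_j^k|\leq R^{-k/2}$ and $\re p_j^k\leq R^{-k/2}$ for all $j$. This implies the second assertion.
\end{proof}

\subsection{An immersion with two sheets}

\begin{lemma}\label{l:imm}
Let $k\geq3$. There exist a neighbourhood $P_0$ of $\Lambda$ in $P$, a symplectic immersion $\iota\colon P_0\to\C^{n-1}$, and a compactly supported smooth function $\chi\colon P\to[0,1]$ such that
\[
\iota(p)=\iota(p'),\ p\neq p'\quad\Longrightarrow\quad\{\chi(p),\chi(p')\}=\{0,1\}.
\]
\end{lemma}

\begin{proof}
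For $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_j^k=-1$, consider the Legendrian sphere $L_\xi=\partial B\cap\prod\xi_j\R$. The set $\Lambda$ is the union of the simplices $\partial B\cap\prod\xi_j\R_{\geq0}\subset L_\xi$.

The standard contact sphere minus a point is contactomorphic to $\C^{n-1}\times\R$ with the form $\alpha+d\tau$, see \cite[Proposition~2.1.8]{Ge}. Choose the point outside $\Lambda$. After composing with $(z,\tau)\mapsto(\bar z,-\tau)$ if necessary, this form pulls back to $e^h\alpha$ for a function $h$. Let $\alpha_t=e^{th}\alpha$, $t\in[0,1]$, with Reeb fields $\mathcal R_t$.

\smallskip\noindent\textbf{Step 1: A hypersurface transverse to all $\mathcal R_t$.}
For $\delta>0$ the function
\[
G_\delta=-\frac1{2k}\sum_j(|z_j|^2+\delta)^{1-k/2}\,\im z_j^k
\]
vanishes on every $L_\xi$. At the points of $\Lambda$,
\[
dG_\delta=\sum_j\Bigl(\frac{|z_j|^2}{|z_j|^2+\delta}\Bigr)^{k/2-1}\,\tfrac12(x_jdy_j-y_jdx_j),
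\]
which converges uniformly to $\alpha$ as $\delta\to0$. Since $\alpha(\mathcal R_t)=e^{-th}>0$, we can fix $\delta$ such that $dG_\delta(\mathcal R_t)>0$ on $\Lambda$ for all $t$. A small neighbourhood $Q$ of $\Lambda$ in $\partial B\cap\{G_\delta=0\}$ is then a hypersurface transverse to all $\mathcal R_t$. So all forms $d\alpha_t|_Q$ are symplectic.

\smallskip\noindent\textbf{Step 2: The immersion.}
Both $P$ and $Q$ contain $\Lambda$ and are transverse to the Hopf flow. Projecting along short Hopf arcs gives a symplectic immersion of a neighbourhood of $\Lambda$ in $P$ into $(Q,d\alpha_0)$ that fixes $\Lambda$.

Define Moser's vector field $Y_t$ on $Q$ by $\iota_{Y_t}d\alpha_t|_Q=-h\,\alpha_t|_Q$. Near $\Lambda$ each $L_\xi$ is a Lagrangian submanifold of $(Q,d\alpha_t)$ on which $\alpha_t$ vanishes, so $Y_t$ is tangent to it. Since $k\geq3$, each wall $L_\xi\cap\{z_j=0\}$ is the clean intersection of $L_\xi$ with some $L_{\xi'}$. So $Y_t$ is tangent to the walls as well, and its flow preserves the simplices of $\Lambda$. The flow thus exists near $\Lambda$ up to time one, and its time-one map pulls back $d\alpha_1$ to $d\alpha_0$.

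Finally, the projection $\C^{n-1}\times\R\to\C^{n-1}$ along $\mathcal R_1=\partial_\tau$ restricts to a symplectic immersion of $(Q,d\alpha_1)$. Let $\iota$ be the composition of these three maps.

\smallskip\noindent\textbf{Step 3: General position.}
There is $d>0$ such that distinct points near $\Lambda$ with the same image under $\iota$ have distance $>2d$. By compactness, there are finitely many compactly supported Hamiltonian vector fields on $P$ whose linear combinations take arbitrary values at any three points near $\Lambda$ of mutual distance $\geq d$. Precompose $\iota$ with the time-one map of a small generic combination. By parametric transversality, the double points between any two sheets $L_\xi$, $L_{\xi'}$ (possibly equal) near $\Lambda$ are then transverse. Moreover $\iota|_\Lambda$ has no triple points, because $3(n-1)<2(2n-2)$.

The double points of $\iota|_\Lambda$ thus form finitely many disjoint pairs. Choose $\chi$ equal to $0$ near one point of each pair and equal to $1$ near the other. If $P_0$ is small enough, every pair of distinct points of $P_0$ with the same image is close to one of these pairs.
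\end{proof}

\subsection{The embedding in Theorem~\ref{t:ball}}
For $k=2$ the inclusion will do, so let $k\geq3$. On $(P\times\R^2,\ R\,\omega|_P+ds\wedge d\vartheta)$ the time-one map of the Hamiltonian $\frac1k\,s\,\chi(p)$ is
\[
T_R(p,s,\vartheta)=\bigl(\phi_\chi^{s/(kR)}(p),\ s,\ \vartheta+\tfrac1k\chi(p)\bigr),
\]
where $\phi^t_\chi$ is the flow of $\chi$ on $(P,\omega|_P)$. This flow preserves $\chi$. By Lemma~\ref{l:split}, for large $R$ the image of $T_R\circ E_R$ therefore lies in
\[
\bigl\{(p,s,\vartheta)\mid p\in P_0,\ 0<s<1,\ \chi(p)<k\vartheta<\chi(p)+1\bigr\}.
\]
By Lemma~\ref{l:imm}, the symplectic immersion $\sqrt R\,\iota\times\id$ is injective on this set. It takes values in $\C^{n-1}\times(0,1)\times(0,\frac2k)$, which is symplectomorphic to $Z^{2n}(\frac2k)$. Together with Lemma~\ref{l:cut} we obtain a symplectic embedding $X\to Z^{2n}(\frac2k)$.

For $n\geq3$ it is exact, since $\Delta_k$ has codimension $n$ and so $X$ is simply connected. For $n=2$ an exact embedding is given by Theorem~\ref{t:main}. \qed

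\begin{proposition}\label{p:energy}
For all $n,k\geq2$, the Gromov width and the displacement energy of $X$ are equal to $\frac1k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cut}, $e(X)\leq e(W)$. The time-one flow of $V$ takes $W$ out of $B$, and it is generated by a function with values in $(-\frac1k,0)$. Cutting off this function gives $e(W)\leq\frac1k$.

For $\rho<\frac1k$ there is an area preserving embedding $\sigma$ of $D(\rho)$ into the sector $\{0<\arg z<\frac{2\pi}k\}$ with $\pi|\sigma(z)|^2\leq k\pi|z|^2+1-k\rho$, by \cite[Lemma~3.1.5]{Sch}. Then $\sigma\times\id$ embeds $B^{2n}(\rho)$ into $X$. The energy--capacity inequality completes the proof.
\end{proof}

\section{The ball: the obstruction}\label{s:obs}

Let $\Sigma=\{f=-1\}\subset\C^n$. We shall see that a holomorphic curve needs area about $\frac2k$ to meet $\Sigma$ twice. An embedding of $X$ into a thinner cylinder therefore places a degree one copy of a large piece of $\Sigma$ inside a moduli space of spheres. The next lemma will make this impossible.

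\begin{lemma}\label{l:cycles}
If $k\geq3$, or if $k=2$ and $n$ is odd, then $\Sigma$ contains embedded oriented $(n-1)$-spheres $S_1,S_2$ with intersection number $S_1\cdot S_2\neq0$.
\end{lemma}

\begin{proof}
The hypersurface $\Sigma$ is the Milnor fibre of $f$. By the Picard--Lefschetz formula, the monodromy on $H_{n-1}(\Sigma)$ is a product of maps $x\mapsto x\pm(x\cdot S)S$, where $S$ runs through a basis of vanishing spheres \cite[Chapters~1--2]{AGV}. If all intersection numbers of these spheres, including self-intersections, were zero, the monodromy would be the identity. But by the Brieskorn--Pham theorem \cite[Theorem~9.1]{Mi}, its eigenvalues are the products $\zeta_1\cdots\zeta_n$ with $\zeta_j^k=1\neq\zeta_j$. Under our hypothesis these are not all equal to $1$.
\end{proof}

Fix $r$ such that $S_1$ and $S_2$ lie in $\Sigma_0:=\Sigma\cap\{|z|<r\}$.

\subsection{K\"ahler models of $X$}
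For $\tau\geq0$ define on $\C^n$
\[
\Phi_\tau=\tfrac1k\log\bigl((1+|z|^2)^k+\tau^2|1+f|^2\bigr),\qquad\omega_\tau=dd^c\Phi_\tau .
\]

\begin{lemma}\label{l:kahler}
The form $\omega_\tau$ is K\"ahler, and $(\C^n\setminus\Delta_k,\omega_\tau)$ is symplectomorphic to $X$. For given $M$ and large $\tau$, the compact set $\{\Phi_\tau\leq M\}$ is disjoint from $\Delta_k$.
\end{lemma}

\begin{proof}
The form $\omega_0$ is the Fubini--Study form. The map $z\mapsto z/\sqrt{\pi(1+|z|^2)}$ is a symplectomorphism $(\C^n,\omega_0)\to B$ that respects the cone $\Delta_k$.

Each $\omega_\tau$ extends to a K\"ahler form on $\C P^n$, since $k\omega_\tau$ is induced by the Veronese embedding of degree $k$ with the additional component $\tau(z_0^k+f)$. The function $\Phi_\tau-\Phi_0$ extends smoothly to $\C P^n$. Moser's vector field for the family $\omega_\tau$ is a constant multiple of the K\"ahler gradient of $\partial_\tau\Phi_\tau$. It is invariant under complex conjugation, and under multiplication of any homogeneous coordinate by a $k$-th root of unity. Its flow thus commutes with these symmetries, and preserves $\R P^n$ and all coordinate hyperplanes. Hence it preserves $\C^n$, the orthant $\R^n_{\geq0}$, and $\Delta_k$.

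For the last assertion note that $f\geq0$ on $\Delta_k$, so that $\Phi_\tau\geq\frac2k\log\tau$ there.
\end{proof}

The next lemma is a quantitative form of the comparison theorem for Lelong numbers, cf.\ \cite[Chapter~III]{De}.

\begin{lemma}\label{l:lelong}
For every $c\in(0,\frac2k)$ there is $M>\log(1+r^2)$ such that the following holds for all $\tau$. Let $u\colon C\to\{\Phi_\tau<M\}$ be a proper holomorphic map from a Riemann surface, non-constant on every component, with $\int_Cu^*\omega_\tau\leq c$. Then $u^{-1}(\Sigma_0)$ contains at most one point, and $u$ is transverse to $\Sigma_0$.
\end{lemma}

\begin{proof}
If the conclusion fails, there are $q_1,q_2\in u^{-1}(\Sigma_0)$ such that either $q_1\neq q_2$, or $q_1=q_2$ and $(1+f)\circ u$ vanishes there to order at least two. Put $w_i=u(q_i)$ and
\[
\Psi=\tfrac1k\log\bigl(\rho+\tau^2|1+f|^2\bigr),\qquad\rho=|z-w_1|^2|z-w_2|^2(1+|z|^2)^{k-2}.
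\]
The argument of the logarithm is a sum of squared moduli of holomorphic functions, so $\Psi$ is plurisubharmonic. Composed with $u$, these functions all vanish at $q_1$ and $q_2$, and to order at least two if $q_1=q_2$. They do not all vanish identically on any component. Hence the positive measure $dd^c(\Psi\circ u)$ has mass at least $\frac2k$ on $\{q_1,q_2\}$.

There is $\kappa\geq1$, depending only on $r$ and $k$, with $\rho\leq\kappa(1+|z|^2)^k$ and $(1+|z|^2)^k\leq\kappa(\rho+1)$. So there are constants $M_0>\log(1+r^2)$ and $C_0$, depending only on $r$ and $k$, with
\[
|\Psi-\Phi_\tau|\leq C_0\quad\text{on }\{\Phi_\tau\geq M_0\}.
\]
Choose $\sigma<1$ with $2\sigma/k>c$. Put $C_1=(1-\sigma)M_0+C_0+1$, and choose $M$ with $(1-\sigma)(M-1)>C_0+C_1$. These choices are independent of $\tau$ and $u$. The function $\sigma\Psi+C_1$ is larger than $\Phi_\tau$ on $\{\Phi_\tau=M_0\}$ and smaller than $\Phi_\tau$ on $\{\Phi_\tau\geq M-1\}$. Thus
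\[
v=\begin{cases}\sigma\Psi+C_1&\text{on }\{\Phi_\tau\leq M_0\},\\ \max\{\sigma\Psi+C_1,\Phi_\tau\}&\text{on }\{\Phi_\tau\geq M_0\}\end{cases}
\]
is plurisubharmonic. Since $u$ is proper, $(v-\Phi_\tau)\circ u$ has compact support. As $\Phi_\tau(w_i)<M_0$, we obtain the contradiction
\[
\int_Cu^*\omega_\tau=\int_Cdd^c(v\circ u)\geq\frac{2\sigma}k>c.\qedhere
\]
\end{proof}

\subsection{The obstruction in Theorem~\ref{t:ball}}
Suppose that $X$ symplectically embeds into $Z^{2n}(A)$ with $A<\frac2k$. Choose $c\in(A,\frac2k)$, then $M$ as in Lemma~\ref{l:lelong}, and then $\tau$ so large that $K=\{\Phi_\tau\leq M\}$ misses $\Delta_k$. Note that $\Sigma_0\subset\{\Phi_\tau<M\}$. By Lemma~\ref{l:kahler}, a neighbourhood of $(K,\omega_\tau)$ embeds into the product of $D(A)$ with a large cube. We can therefore view it as lying in a contractible open subset of
\[
N=S^2(c)\times T^{2n-2},
\]
where the sphere has area $c$ and the torus is large. In particular,
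\begin{equation}\label{e:null}
[S_1]=[S_2]=0\quad\text{in }H_{n-1}(N;\Z).
\end{equation}

\smallskip\noindent\textbf{Step 1: Gromov's spheres.}
Let $J$ be a compatible almost complex structure on $N$ that agrees on $K$ with the complex structure of $\C^n$. The class $[S^2\times\mathrm{pt}]$ generates $\pi_2(N)$, so $J$-spheres in this class are simple and do not bubble. None of them lies in $K$, where the symplectic form is exact. Hence they are all regular after a perturbation of $J$ outside $K$, see \cite[\S3.2]{MS}.

The unparametrised $J$-spheres in this class then form a closed oriented manifold $\mathcal M$ of dimension $2n-2$. The spheres with one marked point form an $S^2$-bundle $\Pi\colon\mathcal U\to\mathcal M$. The evaluation map $\ev\colon\mathcal U\to N$ has degree one, being cobordant to the one for a product complex structure \cite{Gr}, \cite[\S9.3]{MS}.

\smallskip\noindent\textbf{Step 2: A copy of $\Sigma_0$ in $\mathcal M$.}
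Each sphere has area $c$. Lemma~\ref{l:lelong} applies to its part in $\{\Phi_\tau<M\}$, and shows that it meets $\Sigma_0$ at most once, and transversally. The intersection is positive, since $\Sigma_0$ is complex.

Consequently $\ev$ is transverse to $\Sigma_0$, and $\widetilde\Sigma=\ev^{-1}(\Sigma_0)$ is an oriented submanifold of dimension $2n-2$. It meets each fibre of $\Pi$ at most once, transversally and positively. So
\[
\Pi|_{\widetilde\Sigma}\colon\widetilde\Sigma\to\mathcal M
\]
is an orientation preserving diffeomorphism onto an open subset. Furthermore, $\ev\colon\widetilde\Sigma\to\Sigma_0$ is proper. It has degree one, because its regular values are regular values of $\ev\colon\mathcal U\to N$, with the same preimages and signs.

\smallskip\noindent\textbf{Step 3: Intersection numbers.}
Perturb $S_1$ and $S_2$ in $\Sigma_0$ to make them transverse to $\ev|_{\widetilde\Sigma}$, and hence to $\ev$. The preimages $\widetilde S_i=\ev^{-1}(S_i)$ are closed oriented submanifolds of $\widetilde\Sigma$. Their Poincar\'e duals in $H^{n-1}_c(\widetilde\Sigma)$ are the pull-backs of those of the $S_i$ in $H_c^{n-1}(\Sigma_0)$. By Step~2 and Lemma~\ref{l:cycles},
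\[
\Pi(\widetilde S_1)\cdot\Pi(\widetilde S_2)=\widetilde S_1\cdot\widetilde S_2=S_1\cdot S_2\neq0,
\]
where the three numbers are computed in $\mathcal M$, $\widetilde\Sigma$ and $\Sigma_0$. On the other hand, the Poincar\'e dual of $\widetilde S_i$ in $\mathcal U$ is the pull-back of the Poincar\'e dual of $S_i$ in $N$, which vanishes by \eqref{e:null}. So $\widetilde S_i$ is null-homologous in $\mathcal U$, and $\Pi(\widetilde S_i)$ is null-homologous in $\mathcal M$. This contradiction completes the proof of Theorem~\ref{t:ball}. \qed

\section{Lagrangian rigidity and Legendrian barriers}\label{s:appl}

Both proofs follow those in \cite[\S\S5--6]{OS}. Put $T=a_1+\dots+a_n$.

\begin{proof}[Proof of Theorem~\ref{t:lag}]
Suppose that $L$ misses $\prod\Gamma_j$. By Theorem~\ref{t:main}\,(ii), a Hamiltonian diffeomorphism maps $L$ into $Z^{2n}(T)$, and hence into a slightly thinner cylinder. So the displacement energy of $L$ is less than $T$. By Chekanov's theorem \cite{Ch} it is at least $\Amin(L)$, a contradiction.
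\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:leg}]
We use Mohnke's construction \cite{Mo}. If there is no such chord, then for some $\eps>0$ there is none of length $\leq T+\eps$. Take an embedded loop $\gamma\subset(0,1)\times(0,T+\eps)$ enclosing area $T$, and let $\phi^t$ be the Reeb flow. Then
\[
L=\{\sqrt s\,\phi^t(p)\mid p\in\Lambda,\ (s,t)\in\gamma\}
\]
is an embedded copy of $\Lambda\times\gamma$ in $\prod D(A_j)$ that misses the cone $\prod\Gamma_j$. The form $\alpha$ restricts to $s\,dt$ on it. So $L$ is Lagrangian with $\Amin(L)=T$, which contradicts Theorem~\ref{t:lag}.
\end{proof}

\end{document}
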